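\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}

\numberwithin{equation}{section}

\begin{document}

\title[Energy Bounds for Maps of $\R P^{n}$]{A Short Proof of the Energy Bounds for Mappings of Real Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Energy-minimizing maps, projective transformations, totally geodesic maps}
\subjclass[2020]{Primary 53C43 Secondary 53C35}

\begin{abstract}
We give a short proof of Hoisington's two-sided estimate for the infimal energy in a homotopy class of mappings of real projective space, including his description of the maps which attain the lower bound. The upper bound comes from one family of projective transformations and the dominated convergence theorem. The case of equality is read off from the harmonic map equation on projective planes.
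\end{abstract}
\maketitle


\section{Introduction}
\label{introduction}

The energy of a map can often be lowered by reparametrizing its domain. On a sphere of dimension at least $3$, for example, conformal dilations drive the energy of the identity to zero \cite{ES}. More generally, White \cite{Wh} proved that the infimal energy in a homotopy class depends only on the restriction of the class to a $2$-skeleton of the domain. \\

For real and complex projective spaces, Croke \cite{Cr} found lower bounds for the energy by averaging over projective lines, and Hoisington \cite{H23} showed that in the complex case Croke's bound is the infimum. This note gives a simpler proof of Hoisington's result for the real case:

\begin{theorem}{\em (Hoisington \cite[Theorem 1.1]{H24})}
\label{main}
Give $\R P^{n}$, $n \geq 2$, its metric $g_{0}$ of constant curvature $1$. Let $\Psi$ be a homotopy class of maps from $\R P^{n}$ into a Riemannian manifold $(M,g)$, let $\psi$ be the homotopy class of their restrictions to $\R P^{2}$, and let $A^{\star}$ be the infimum of the area over $\psi$. Write $E_{2}$ for the energy, $\sigma(n)$ for the volume of the unit $n$-sphere, and $C_{n} = \frac{n\sigma(n)}{8\pi}$. Then:
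\begin{equation}
\label{main_eqn}
C_{n} A^{\star} \leq \inf_{F \in \Psi} E_{2}(F) \leq 2\left(\frac{n-1}{n}\right) C_{n} A^{\star}.
\end{equation}
When $n \geq 3$, every $F \in \Psi$ whose energy equals $C_{n}A^{\star}$ is a homothety onto a totally geodesic submanifold.
\end{theorem}

Here area is counted with multiplicity, submanifolds may be immersed, and a constant map, which is what occurs when $A^{\star} = 0$, is a homothety of ratio $0$. \\

The only earlier proof we know is the one in \cite{H24}; the estimate for $n=3$ is also in \cite[Proposition 4.7]{H23}. It reaches the upper bound by induction on $n$. Each step glues a conformal dilation to a retraction onto a hyperplane, and treats the two pieces in stereographic and Fermi coordinates respectively. A two-piece deformation directly onto $\R P^{2}$ is also outlined there, without the calculation. We use instead the smooth maps $F_{t}[x:y] = F[x:ty]$, where $x \in \R^{3}$ and $y \in \R^{n-2}$. Once the energy is written as a Gaussian integral over $\R^{n+1}$, dominated convergence gives:
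\begin{equation}
\label{limit_intro}
\lim_{t \rightarrow 0} E_{2}(F_{t}) = 2\left(\frac{n-1}{n}\right) C_{n} \, E_{2}(F|_{\R P^{2}}).
\end{equation}
No induction, gluing or adapted coordinates are needed. \\

The case of equality is treated in \cite{H24} in three stages. Lemaire's theorem on harmonic $2$-spheres \cite{Lem} shows that $F$ is semiconformal. A calculation of the tension field of a conformal immersion shows that $F$ is a homothety. Finally, the minimality of the images of planes shows that the image of $F$ is totally geodesic. We apply the linear algebra of that last stage to the second fundamental form of the \emph{map}, which is defined before $F$ is known to be an immersion. This shows at once that $F$ takes geodesics to geodesics, so that Lemaire's theorem, the conformal calculation and minimal submanifolds all drop out of the proof. \\

The remaining ideas are borrowed. The lower bound is Croke's averaging argument, applied to planes as in \cite{H24}. The case $n=2$ is the classical $\varepsilon$-conformal reparametrization associated with Morrey, again as in \cite{H24}. The transformations $[x:y] \mapsto [x:ty]$ are real counterparts of the holomorphic flows on complex projective space used by Lawson and Simons \cite{LS}, which, as we recall, also enter the computation of the infimum in \cite{H23}. Integrating homogeneous functions against a Gaussian is a standard device, cf. \cite{Fo}.

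\subsection*{Outline and Notation:} Section \ref{prelims} states the classical facts we rely on, all of which also underlie the proof in \cite{H24}, and proves three lemmas. Section \ref{main_proofs} contains the proof of Theorem \ref{main} and a corollary of the argument. We regard $\R P^{k} \subseteq \R P^{n}$ as the subspace given by the first $k+1$ homogeneous coordinates. It has volume $\sigma(k)/2$. Recall that $\sigma(0) = 2$ and $\sigma(n-2) = \frac{n-1}{2\pi}\sigma(n)$.


\section{Preliminary Results}
\label{prelims}

The energy of a map $F$ from a closed Riemannian manifold $N$ to $(M,g)$, and the area of a map $f:\R P^{2} \rightarrow M$, are:
\begin{equation*}
E_{2}(F) = \frac{1}{2}\int_{N} |dF|^{2}, \qquad A(f) = \int_{\R P^{2}} \sqrt{\det(df^{T} \circ df)}.
\end{equation*}
Maps may be taken to be Lipschitz, as in \cite{H24}, or merely continuous and of class $W^{1,2}$. We use three classical facts. \\

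\noindent \textbf{A. Smoothing and extension.} {\em The infima in Theorem \ref{main} can be computed over smooth maps, and every smooth $f \in \psi$ is the restriction of a smooth $F \in \Psi$.} For the first statement, embed $M$ in a Euclidean space, mollify, and project back to $M$. The resulting smooth maps converge uniformly and in $W^{1,2}$, so they eventually lie in the same homotopy class, and their energies and areas converge. The second statement is the homotopy extension property of $(\R P^{n},\R P^{2})$ followed by relative Whitney approximation \cite[Theorem 6.26]{Lee}. It holds in the same way for every pair $(\R P^{n},\R P^{k})$. \\

\noindent \textbf{B. Minimizers} (\cite{ES}, \cite[Ch.~10]{Aub}). {\em A map $F:N \rightarrow M$ of least energy in its homotopy class is smooth, and for every orthonormal basis $\lbrace e_{i} \rbrace$ of a tangent space of $N$ it satisfies the harmonic map equation $\sum_{i} \alpha_{F}(e_{i}) = 0$.} Here $\alpha_{F}(v) = \nabla dF(v,v)$ is the covariant acceleration at $s=0$ of the curve $s \mapsto F(\exp(sv))$. \\

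\noindent \textbf{C. Uniformization.} {\em For every smooth Riemannian metric $h$ on $\R P^{2}$, there are a diffeomorphism $\phi$ of $\R P^{2}$, homotopic to the identity, and a positive function $\mu$ with $\phi^{*}h = \mu g_{0}$.} The homotopy is automatic, since the diffeomorphism group of $\R P^{2}$ is connected \cite{EE}. \\

Our first lemma is a form of Croke's averaging identity, cf. \cite[Proposition 1]{Cr} and \cite[Lemma 2.2]{H24}:

\begin{lemma}
\label{average}
Let $2 \leq k \leq n$, let $F:\R P^{n} \rightarrow M$ be smooth, and let $d\rho$ be the Haar probability measure on $SO(n+1)$. Then:
\begin{equation*}
E_{2}(F) = \frac{n\sigma(n)}{k\sigma(k)} \int_{SO(n+1)} E_{2}(F \circ \rho|_{\R P^{k}}) \, d\rho.
\end{equation*}
\end{lemma}

\begin{proof}
The group $SO(n+1)$ is transitive on the unit tangent vectors $v$ of $\R P^{n}$, so the number $c = \int |dF(\rho_{*}v)|^{2} d\rho$ does not depend on $v$. Summing over an orthonormal basis of $T_{p}\R P^{k}$ and integrating over $p$ gives $\int E_{2}(F \circ \rho|_{\R P^{k}}) \, d\rho = \frac{1}{4} k\sigma(k) c$. For $k = n$ this reads $E_{2}(F) = \frac{1}{4} n\sigma(n) c$. Now eliminate $c$.
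\end{proof}

The next lemma is the main step toward the upper bound. Its case $k=2$ is (\ref{limit_intro}).

\begin{lemma}
\label{limit}
Let $2 \leq k < n$ and let $F:\R P^{n} \rightarrow M$ be smooth. For $t > 0$, define $F_{t}[x:y] = F[x:ty]$, where $x \in \R^{k+1}$ and $y \in \R^{n-k}$. Then:
\begin{equation*}
\lim_{t \rightarrow 0} E_{2}(F_{t}) = \frac{\sigma(n-2)}{\sigma(k-2)} E_{2}(F|_{\R P^{k}}).
\end{equation*}
\end{lemma}

\begin{proof}
Lift $F$ to the map $u(z) = F[z]$ of $\R^{n+1} \setminus \lbrace 0 \rbrace$. Since $u$ is constant along rays, $|du_{z}| = |dF_{[z]}|/|z|$, and since $S^{n}$ covers $\R P^{n}$ twice, $\int_{S^{n}} |du|^{2} = 4E_{2}(F)$. In polar coordinates,
\begin{equation}
\label{gauss}
\int_{\R^{n+1}} |du|^{2} e^{-\pi|z|^{2}} dz = 4E_{2}(F) \int_{0}^{\infty} r^{n-2} e^{-\pi r^{2}} dr = \frac{4E_{2}(F)}{\sigma(n-2)},
\end{equation}
where the last equality is the polar form of $\int_{\R^{n-1}} e^{-\pi|w|^{2}} dw = 1$. This holds for all smooth maps in all dimensions $n \geq 2$. For $F_{t}$, whose lift is $u(x,ty)$, it says:
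\begin{equation*}
\frac{4E_{2}(F_{t})}{\sigma(n-2)} = \iint \Big( |d_{x}u|^{2} + t^{2}|d_{y}u|^{2} \Big)(x,ty) \; e^{-\pi|x|^{2}} e^{-\pi|y|^{2}} \, dx \, dy.
\end{equation*}

For $x \neq 0$ and $t \leq 1$, the first factor of the integrand is at most $|du|^{2}(x,ty) \leq |x|^{-2}\max|dF|^{2}$, and it tends to $|d_{x}u|^{2}(x,0)$ as $t \rightarrow 0$. Because $k+1 \geq 3$, the function $|x|^{-2}$ is integrable against the Gaussian weight, so dominated convergence applies. In the limit the integral over $y$ equals $1$, which leaves:
\begin{equation*}
\lim_{t \rightarrow 0} \frac{4E_{2}(F_{t})}{\sigma(n-2)} = \int_{\R^{k+1}} |d_{x}u|^{2}(x,0) \, e^{-\pi|x|^{2}} dx = \frac{4E_{2}(F|_{\R P^{k}})}{\sigma(k-2)}.
\end{equation*}
The last equality is (\ref{gauss}) for the map $F|_{\R P^{k}}$.
\end{proof}

Finally, we recall how energy and area compare in dimension $2$, cf. \cite[Lemmas 2.4 and 2.5]{H24}:

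\begin{lemma}
\label{surface}
A smooth map $f:\R P^{2} \rightarrow M$ has $E_{2}(f) \geq A(f)$, and equality forces $|df(v)| = |df(w)|$ for every orthonormal pair $v,w$. Moreover, $\inf_{f \in \psi} E_{2}(f) = A^{\star}$.
\end{lemma}

\begin{proof}
The first sentence follows from the pointwise inequalities
\begin{equation*}
\sqrt{\det(df^{T} \circ df)} \leq |df(v)|\,|df(w)| \leq \tfrac{1}{2}\left(|df(v)|^{2} + |df(w)|^{2}\right) = \tfrac{1}{2}|df|^{2}.
\end{equation*}
For the second, take a smooth $f \in \psi$ and apply Fact C to the metric $h = f^{*}g + \varepsilon g_{0}$, $\varepsilon > 0$. Then $f \circ \phi \in \psi$ and $(f \circ \phi)^{*}g \leq \phi^{*}h = \mu g_{0}$. Hence $E_{2}(f \circ \phi) \leq \int_{\R P^{2}} \mu = \operatorname{Area}(\R P^{2},h)$, which tends to $A(f)$ as $\varepsilon \rightarrow 0$.
\end{proof}


\section{Bounds for the Infimum of the Energy and the Case of Equality}
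\label{main_proofs}

We now prove the theorem, and then note what the same argument gives for subspaces of other dimensions.

\begin{proof}[Proof of Theorem \ref{main}]
Since $C_{2} = 1$, the case $n=2$ is Lemma \ref{surface}. Let $n \geq 3$. \\

{\em The lower bound.} Let $F \in \Psi$ be smooth. Because $SO(n+1)$ is connected, each of the maps $f_{\rho} = F \circ \rho|_{\R P^{2}}$ belongs to $\psi$, and so:
\begin{equation}
\label{chain}
E_{2}(f_{\rho}) \geq A(f_{\rho}) \geq A^{\star}.
\end{equation}
Lemma \ref{average} with $k=2$ gives $E_{2}(F) = C_{n} \int E_{2}(f_{\rho}) \, d\rho \geq C_{n}A^{\star}$. By Fact A, this bound holds on all of $\Psi$. \\

{\em The upper bound.} Extend a smooth $f \in \psi$ to a smooth $F \in \Psi$. The maps $F_{t}$ of Lemma \ref{limit}, with $k=2$, are homotopic to $F_{1} = F$, so $\inf_{\Psi} E_{2} \leq \frac{1}{2}\sigma(n-2) E_{2}(f)$. Taking the infimum over $f$ and using Lemma \ref{surface},
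\begin{equation*}
\inf_{F \in \Psi} E_{2}(F) \leq \frac{\sigma(n-2)}{2} A^{\star} = 2\left(\frac{n-1}{n}\right) C_{n} A^{\star}.
\end{equation*}

{\em The case of equality.} Suppose $F \in \Psi$ has energy $C_{n}A^{\star}$. Then $F$ minimizes energy in $\Psi$, so it is smooth by Fact B. The continuous function $\rho \mapsto E_{2}(f_{\rho})$ has mean $A^{\star}$, so both inequalities in (\ref{chain}) are equalities for every $\rho$. Thus each $f_{\rho}$ has energy equal to its area and minimizes energy in $\psi$. Every orthonormal pair $v,w$ at a point of $\R P^{n}$ is tangent to one of the planes $\rho(\R P^{2})$, and the geodesics of that plane are geodesics of $\R P^{n}$. Lemma \ref{surface} and the harmonic map equation for $f_{\rho}$ therefore give:
\begin{equation}
\label{pairs}
|dF(v)| = |dF(w)| \quad \text{and} \quad \alpha_{F}(v) = -\alpha_{F}(w) \qquad \text{for all orthonormal } v,w.
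\end{equation}

Since $n \geq 3$, any two unit vectors at a point $p$ have a common unit normal. Comparing both with this normal in (\ref{pairs}), we see that $|dF(v)|$ and $\alpha_{F}(v)$ are the same for all unit vectors $v$ at $p$. Call the first value $\lambda(p)$. By (\ref{pairs}) the second value is its own negative, so $\alpha_{F} = 0$; that is, $F$ takes parametrized geodesics to parametrized geodesics. These have constant speed, so $\lambda$ is constant along every geodesic of $\R P^{n}$, and hence constant. Thus $F^{*}g = \lambda^{2} g_{0}$, and $F$ is either a constant map or a totally geodesic homothetic immersion.
\end{proof}

Lemmas \ref{average} and \ref{limit} also compare $\Psi$ directly with its restriction to any subspace of dimension at least $2$:

\begin{proposition}
\label{subspaces}
Let $\Psi$ be as in Theorem \ref{main}, let $2 \leq k < n$, and let $\beta_{k}$ be the infimal energy in the homotopy class of the maps $F|_{\R P^{k}}$, $F \in \Psi$. Then:
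\begin{equation*}
\frac{n\sigma(n)}{k\sigma(k)} \, \beta_{k} \leq \inf_{F \in \Psi} E_{2}(F) \leq \frac{(n-1)\sigma(n)}{(k-1)\sigma(k)} \, \beta_{k}.
\end{equation*}
\end{proposition}

\begin{proof}
For smooth $F \in \Psi$, the integrand in Lemma \ref{average} is at least $\beta_{k}$, which gives the first inequality. For the second, extend any smooth map in the restricted class to a smooth $F \in \Psi$ by Fact A, apply Lemma \ref{limit}, and use $\frac{\sigma(n-2)}{\sigma(k-2)} = \frac{(n-1)\sigma(n)}{(k-1)\sigma(k)}$.
\end{proof}

The case $k = n-1$ recovers the hyperplane estimate \cite[Proposition 3.1]{H24}, from which the other cases can also be obtained by iteration.


\end{document}
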